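\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Rayleigh's Criterion for Axially-symmetric Navier-Stokes Flows of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be an axially-symmetric viscous flow between two coaxial cylinders of radii $R_1<R_2$, which rotate with angular velocities $\Omega_1$ and $\Omega_2$. Synge proved in 1938 that Couette flow is stable to infinitesimal disturbances of this kind under Rayleigh's condition $\Omega_2R_2^2\geq\Omega_1R_1^2>0$. We extend this to disturbances of any size, at any Reynolds number, whenever $\Omega_2<(1+R_1^2/R_2^2)\Omega_1$. This range contains the whole quasi-Keplerian regime. Every disturbance decays exponentially, and we find the exact value of its largest possible energy amplification. The proof rests on a Nash type logarithmic estimate for $\Gamma=rv^\theta$. We apply the same estimate to prove a Liouville theorem for bounded ancient solutions between the cylinders, and to bound large disturbances of the Lamb-Oseen vortex in $\mathbb R^3$ uniformly in the Reynolds number.
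\end{abstract}

\section{Introduction}

This paper concerns the stability of rotating viscous flows under large axially-symmetric disturbances. Let $(r,\theta,z)$ be cylindrical coordinates, and consider
\[
v=v^r(r,z,t)e_r+v^\theta(r,z,t)e_\theta+v^z(r,z,t)e_z,\qquad b=v^re_r+v^ze_z .
\]
With unit viscosity and a pressure $p=p(r,z,t)$, the Navier-Stokes equations read
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v,\qquad \nabla\cdot v=0 .
\end{equation}
Their angular component is a scalar equation for $\Gamma=rv^\theta$:
\begin{equation}\label{Gam}
\cL\Gamma=0,\qquad \cL=\partial_t+b\cdot\nabla+\frac2r\partial_r-\Delta .
\end{equation}

In the Taylor-Couette problem the fluid fills $D=\{R_1<r<R_2\}$, where $0<R_1<R_2<\infty$, and
\begin{equation}\label{BC}
v=\Omega_iR_ie_\theta\quad\text{on } r=R_i,\quad i=1,2 .
\end{equation}
We take $\Omega_1>0$ and put $\eta=R_1/R_2$, $\mu=\Omega_2/\Omega_1$. Once the radii and $\mu$ are fixed, $\Omega_1$ plays the role of the Reynolds number. The Couette flow is the stationary solution
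\[
V=\Big(Ar+\frac Br\Big)e_\theta,\qquad
A=\Omega_1\frac{\mu-\eta^2}{1-\eta^2},\qquad
B=\Omega_1R_1^2\frac{1-\mu}{1-\eta^2}.
\]

Rayleigh \cite{Ray} found that an inviscid rotating flow is stable to axially-symmetric disturbances when $\Gamma^2$ increases outwards. For Couette flow the dividing line is $\mu=\eta^2$. Taylor \cite{Tay} showed that the viscous stability boundary approaches this line, and Synge \cite{Syn} proved linear stability above it at every Reynolds number. For $0\leq\mu<\eta^2$, stationary Taylor vortices exist for suitable $\Omega_1$, by the work of Velte \cite{Vel} and Yudovich \cite{Yud}.

Does Rayleigh's criterion also exclude sustained axially-symmetric motions of finite amplitude? The energy method of Serrin \cite{Ser} requires $|\Omega_1-\Omega_2|$ to be small. Joseph and Hung \cite{JH} obtained a nonlinear version of Synge's theorem by weighting the energy of the swirl (see also \cite{Jos}). The weight leaves a cubic term, so their result restricts the size of the disturbance. The cubic term disappears in the limit of rotating plane Couette flow, where the problem is equivalent to two-dimensional convection \cite{EDW}. More recently, Kozono, Terasawa and Wakasugi \cite{KTW} proved Liouville theorems for stationary flows in $D$ under smallness assumptions. To our knowledge the question has remained open for every fixed pair of cylinders at large Reynolds number, apart from rigid rotation and the Rayleigh line itself. The quasi-Keplerian regime $\eta^2<\mu<1$ has received particular attention as a laboratory model of accretion disks \cite{Ji}.

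We answer the question in this regime and in a range beyond it. The disturbance $w=v-V$ vanishes on the walls and solves
\begin{equation}\label{w}
\partial_tw+w\cdot\nabla w-2\Big(A+\frac B{r^2}\Big)w^\theta e_r+2Aw^re_\theta+\nabla q=\Delta w .
\end{equation}
We allow either $z\in\mathbb R$, or $w$ and $q$ periodic in $z$ with any period. We write $\|\cdot\|$ for the $L^2$ norm over $D$ or over one period. Since the axis lies outside $D$, the classical two-dimensional theory applies \cite{Lad}: each axially-symmetric solenoidal $w(0)\in L^2$, tangent to the walls, generates a unique axially-symmetric solution $w\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1_0)$. It is smooth for $t>0$ and satisfies the energy equality. We call it a finite energy disturbance.

\begin{thm}\label{main}
Let $\eta^2<\mu<1+\eta^2$, and set
\[
\kappa=\frac{1-\eta^2}{\mu-\eta^2},\qquad G=\max\{\kappa,\kappa^{-1}\}.
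\]
There is $c>0$, depending only on $R_1$, $R_2$ and $\mu$, such that for every $\Omega_1>0$ every finite energy disturbance satisfies
\begin{equation}\label{decay}
\|w(t)\|^2\leq Ge^{-ct}\|w(0)\|^2,\qquad t\geq0 .
\end{equation}
If $\mu=\eta^2$, then \eqref{decay} holds with constants $G$ and $c$ which also depend on $\Omega_1$.

Moreover, the supremum of $\|w(t)\|^2/\|w(0)\|^2$ over all $\Omega_1$, $t$ and $w(0)\neq0$ equals $G$ if $\eta^2<\mu<1+\eta^2$, and is infinite if $\mu\leq\eta^2$.
\end{thm}

Our estimate resembles one of Lei and Zhang \cite{LZ}, who, following Nash \cite{Nash} and Chen-Strain-Tsai-Yau \cite{CSTY}, proved H\"older continuity of $\Gamma$ at the axis. They turn $\Gamma$ into a positive solution $\Phi$ of \eqref{Gam} by an affine change and estimate $\ln\Phi$. The diffusion then produces $|\nabla\ln\Phi|^2$, the drift $b$ is handled through $\nabla\cdot b=0$, and $\frac2r\partial_r$ is integrated exactly against $r\,dr$. A similar computation applies to $\Phi=(\Gamma-B)/A$ and $h=\Phi/r^2$. When $\Gamma$ lies between its values on the walls, the outcome is the identity
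\begin{equation}\label{id}
\frac d{dt}\int\Big(\frac{|w|^2}2+AB(h-1-\ln h)\Big)dx
+\int\Big(|\nabla w|^2+AB|\nabla\ln h|^2\Big)dx=0 .
\end{equation}
The logarithm cancels the production of energy exactly, and no cubic term is left. A truncation removes the condition on the range of $\Gamma$.

For the Euler equations, the first integral in \eqref{id} is a conserved quantity of the energy-Casimir type studied by Fj{\o}rtoft \cite{Fj} and by Szeri and Holmes \cite{SH}. What we add is that viscosity makes it decrease, however far the flow is from equilibrium.

The estimate can be localized in $z$, which gives a result without decay or periodicity. Let $\lambda$ be the first Dirichlet eigenvalue of the plane annulus $\{R_1<r<R_2\}$. By a Poiseuille profile we mean a function $W(r)$ which vanishes on the walls and has constant Laplacian. The main case is $W=0$.

\begin{thm}\label{Liou}
Let $\eta^2\leq\mu<1+\eta^2$, let $\Omega_1>0$ be arbitrary, and let $W$ be a Poiseuille profile with $\sup|W'|<2\lambda$. Let $v$ be a smooth axially-symmetric solution of \eqref{NS}, \eqref{BC} on $\overline D\times(-\infty,0]$. Suppose that $v$ and $\partial_rp$ are bounded, and that $\int_{R_1}^{R_2}(v^z-W)\,r\,dr=0$ for all $z$ and $t$. Then $v\equiv V+We_z$.
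\end{thm}

\begin{rem}
For a bounded stationary solution, the bound on $\partial_rp$ follows from local estimates for the Stokes system. Hence, for $0\leq\mu\leq1$, Rayleigh's condition $\mu\geq\eta^2$ is necessary and sufficient for $V$ to be the only bounded stationary axially-symmetric flow with zero axial flux at every Reynolds number. The necessity is the existence of Taylor vortices quoted above.
\end{rem}

\begin{rem}
Rayleigh's condition also holds when $\mu\geq1+\eta^2$, and when the inner cylinder is at rest. There our lower bound for the dissipation is no longer positive, and we do not settle these cases. We make no claim about disturbances without axial symmetry.
\end{rem}

The method is not tied to walls or to stationary flows. Consider the Lamb-Oseen vortex in $\mathbb R^3$,
\[
V_\alpha=\frac\alpha r\big(1-e^{-r^2/4t}\big)e_\theta,\qquad \alpha>0 .
\]
The usual energy estimate allows a disturbance to grow like $t^{C\alpha}$. We show that such growth does not occur.

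\begin{thm}\label{Oseen}
Let $\alpha>0$ and $0<t_0<T\leq\infty$. Let $v=V_\alpha+w$ be a smooth axially-symmetric solution of \eqref{NS} with $w\in C([t_0,T);H^2(\mathbb R^3))$, and suppose that $w^\theta(t_0)$ has compact support. Then, for $t_0\leq t<T$,
\[
\|w(t)\|_{L^2}^2+2\int_{t_0}^t\|\nabla b\|_{L^2}^2\,d\tau
\leq\|w(t_0)\|_{L^2}^2+\frac{\alpha}{2t_0}\|rw^\theta(t_0)\|_{L^1}.
\]
\end{thm}

\begin{rem}
After division by $\alpha^2$, this bounds the relative disturbance $w/\alpha$ independently of $\alpha$. The theorem holds on the interval of smoothness. It does not assert global regularity.
\end{rem}

We close with some related work. Liouville theorems for axially-symmetric ancient solutions in the whole space are proved in \cite{KNSS,LZ,LRZ}. Sha, Wang and Xie \cite{SWX} recently used a nonlinear function of the stream function as a multiplier to characterize Hagen-Poiseuille flow among stationary pipe flows without reversal. Linear transient growth between cylinders is analyzed in \cite{MHA}. Gallay and \v Sver\'ak \cite{GS} applied Arnold's functionals to viscous planar vortices. Small three-dimensional perturbations of the Lamb-Oseen vortex, with smallness depending on $\alpha$, are treated in \cite{BGH}.

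Section 2 contains the Nash type estimate for a general rotating column. In Section 3 we specialize it to Couette flow and prove Theorem \ref{main}. Theorems \ref{Liou} and \ref{Oseen} are proved in Section 4.

\section{A Nash Type Estimate for $\Gamma$}

We use the variable $s=r^2\in(s_1,s_2)$. Between the cylinders $s_i=R_i^2$, and in the whole space $s_1=0$, $s_2=\infty$. For an axially-symmetric function $f$ put
\[
\av f=\int_{s_1}^{s_2}f\,ds,\qquad
\cT f=\partial_t\av f+\partial_z\av{v^zf}-\partial_z^2\av f .
\]
Then $\int f\,dx=\pi\int\av f\,dz$ and $|\nabla f|^2=4sf_s^2+f_z^2$. We have $\cL=\partial_t+b\cdot\nabla-4s\partial_s^2-\partial_z^2$. Since $\nabla\cdot b=0$, this is in divergence form:
\begin{equation}\label{div}
\cL f=\partial_tf+\partial_z(v^zf)-\partial_z^2f+\partial_s\big(2rv^rf-4sf_s+4f\big).
\end{equation}

Let $g(s,t)$ be the value of $\Gamma$ for the background flow. We consider the two cases
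\[
g=As+B\quad(A>0),\qquad\qquad g=\alpha(1-e^{-s/4t}).
\]
In both, $g_t=4sg_{ss}$, and $g$ maps $(s_1,s_2)$ increasingly onto a fixed interval $J=(\Gamma_1,\Gamma_2)$. Set
\[
\Omega=\frac gs,\qquad \delta=\Gamma-g=rw^\theta,\qquad
P=\delta\,b\cdot\nabla\Omega=r(\partial_r\Omega)\,w^rw^\theta .
\]
The energy equality for the disturbance is
\begin{equation}\label{energy}
\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2=-\int P\,dx .
\end{equation}
By axial symmetry, $|\nabla w|^2=|\nabla(w^re_r+w^ze_z)|^2+|\nabla(w^\theta e_\theta)|^2$. An integration by parts in $r$ shows that the dissipation of the swirl on a cross section is
\begin{equation}\label{S}
S:=\av{|\nabla(w^\theta e_\theta)|^2}=\av{4\delta_s^2+s^{-1}\delta_z^2}.
\end{equation}

We now construct a quantity whose production is $+P$. Write the background angular velocity as a function of the angular momentum, by defining $\Theta(\gamma,t)$ for $\gamma\in J$ through
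\[
\Theta(g(s,t),t)=\Omega(s,t).
\]
Extend $\Theta$ continuously to $\gamma\in\mathbb R$ so that it is constant in $\gamma$ on each side of $J$. Let $a=-\partial_\gamma\Theta$ on $J$ and $a=0$ elsewhere. Suppressing $t$, define
\begin{equation}\label{N}
\Psi(\gamma)=\int_\gamma^{\Gamma_2}\Theta(\gamma')\,d\gamma',\qquad
N=\Psi(\Gamma)-\Psi(g)+\Omega\delta=\int_g^\Gamma\big(\Omega-\Theta(\gamma)\big)d\gamma .
\end{equation}
For Couette flow $a$ is bounded. For the Lamb-Oseen vortex $a\geq0$, because $\Omega$ decreases in $s$.

\begin{lem}\label{Nash}
Let $v$ be a smooth axially-symmetric solution of \eqref{NS}, \eqref{BC} with $A>0$, or a solution as in Theorem \ref{Oseen}. Then
\begin{equation}\label{TN}
\cT N+I\leq\av P
\end{equation}
in the sense of distributions in $(z,t)$, where
\begin{equation}\label{I}
I=\av{a(\Gamma)|\nabla\Gamma|^2-4s\,a(g)g_s^2-\Psi_t(\Gamma)+\Psi_t(g)-8g_{ss}\delta}.
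\end{equation}
In the case of Couette flow, \eqref{TN} is an equality.
\end{lem}

\begin{proof}
The function $\Psi$ is $C^1$, and $\Psi_{\gamma\gamma}=a$. Mollifying $\Psi$ in $\gamma$ and using \eqref{Gam}, we obtain
\[
\cL\Psi(\Gamma)\leq\Psi_t(\Gamma)-a(\Gamma)|\nabla\Gamma|^2
\]
in distributions. When $a\geq0$, the limit is taken by Fatou's lemma. When $a$ is bounded, dominated convergence gives equality, since $\nabla\Gamma=0$ almost everywhere on $\{\Gamma\in\partial J\}$.

Next, $\cL g=b\cdot\nabla g=-\cL\delta$ and $\cL\Omega=b\cdot\nabla\Omega+8\Omega_s$. Therefore
\begin{align*}
\cL\Psi(g)&=\Psi_t(g)-\Omega\,b\cdot\nabla g-4s\,a(g)g_s^2,\\
\cL(\Omega\delta)&=-\Omega\,b\cdot\nabla g+P+8\Omega_s\delta-8s\Omega_s\delta_s\\
&=-\Omega\,b\cdot\nabla g+P+8g_{ss}\delta-8\partial_s(s\Omega_s\delta).
\end{align*}
Thus $\cL N+8\partial_s(s\Omega_s\delta)$ is at most $P$ minus the integrand in \eqref{I}. We integrate in $s$, using \eqref{div}. Note that
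\[
N_s=(\Omega-\Theta(\Gamma))\Gamma_s+\Omega_s\delta .
\]
Hence the flux $2rv^rN-4sN_s+4N+8s\Omega_s\delta$ is continuous, and it vanishes on the walls and on the axis, where $\delta=0$. This finishes the proof for Couette flow.

In the whole space we must also treat $s=\infty$. Work on a compact time interval, where $b$ is bounded, and put $\rho=\sqrt{1+r^2}$. Then
\[
|\cL\delta|=|b\cdot\nabla g|\leq Ce^{-\rho},\qquad \cL e^{-\rho}\geq-Ce^{-\rho}.
\]
The function $\delta$ vanishes on the axis, grows at most linearly, and has compact support at $t=t_0$. Compare $\pm\delta$ with $e^{K(t-t_0)}\big(Ke^{-\rho}+\epsilon(1+|x|^2)\big)$ for large $K$, and let $\epsilon\to0$. The maximum principle gives $|\delta|\leq Ce^{-\rho}$. Since $\Theta$ and $\Theta_t$ are bounded, the same bound holds for $N$ and for $\Psi_t(\Gamma)-\Psi_t(g)$. The term $s\,a(g)g_s^2=-s\Omega_sg_s$ is integrable as well. We now test with a cut-off function of $s$ and move the $s$-derivatives onto it. As the cut-off tends to $1$, the error terms vanish, and Fatou's lemma applies to $a(\Gamma)|\nabla\Gamma|^2$.
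\end{proof}

\section{Decay of the Energy}

We first compute $N$ and $I$ for Couette flow. For $\mu>\eta^2$ put
\[
\beta=\frac{s_2\max\{-B,0\}}{As_1^2}=\frac{\max\{\mu-1,0\}}{\eta^2(\mu-\eta^2)} .
\]
Then $\beta=0$ for $\mu\leq1$, and $\beta<1$ exactly when $\mu<1+\eta^2$.

\begin{lem}\label{Cou}
Let $\mu>\eta^2$. Then $N$ lies between $0$ and $\frac12(\kappa-1)(w^\theta)^2$, and
\[
\cT N\leq\av P+\beta S .
\]
\end{lem}

\begin{proof}
For $\tau\in\mathbb R$ let $\tilde\tau$ be the nearest point of $[s_1,s_2]$. Put $\Phi=(\Gamma-B)/A$ and $h=\tilde\Phi/s$. Since $\Theta(A\tau+B)=A+B/\tilde\tau$, we have
\[
N=AB\int_s^\Phi\Big(\frac1s-\frac1{\tilde\tau}\Big)d\tau .
\]
This equals $AB(h-1-\ln h)$ when $\Phi\in[s_1,s_2]$. The integrand has the sign of $\tau-s$, and its modulus is at most $|\tau-s|/(ss_1)$. So the integral lies between $0$ and $(\Phi-s)^2/(2ss_1)$. The first assertion follows, because $(w^\theta)^2=A^2(\Phi-s)^2/s$ and $B/(As_1)=\kappa-1$.

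In \eqref{I} we now have $\Psi_t=0$, $g_{ss}=0$, and $a(A\tau+B)=B/(A\tau^2)$ for $s_1<\tau<s_2$. Consequently
\begin{equation}\label{log}
\begin{aligned}
I&=AB\av{|\nabla\ln\tilde\Phi|^2-4/s}\\
&=AB\av{|\nabla\ln h|^2+8\partial_s\ln h}=AB\av{|\nabla\ln h|^2},
\end{aligned}
\end{equation}
where we used that $h=1$ on both walls. If $B\geq0$ the lemma follows from Lemma \ref{Nash}.

Suppose $B<0$. We use \eqref{S}, the relation $\av{\Phi_s}=\av1$, and the identity $\tilde\Phi_s^2=s^2h_s^2+\partial_s(sh^2)$ to find
\begin{align*}
A^{-2}S&=\av{4(\Phi_s^2-1)+s^{-1}\Phi_z^2}
\geq\av{4(\tilde\Phi_s^2-1)+s^{-1}\tilde\Phi_z^2}\\
&=\av{s|\nabla h|^2}=\av{s^{-1}\tilde\Phi^2|\nabla\ln h|^2}
\geq\frac{s_1^2}{s_2}\av{|\nabla\ln h|^2}.
\end{align*}
Together with \eqref{log} this gives $I\geq-\beta S$.
\end{proof}

On the Rayleigh line $g$ is constant, and a quadratic function takes the place of \eqref{N}.

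\begin{lem}\label{line}
Let $\mu=\eta^2$. For each $\epsilon>0$ there is $\Lambda>0$, independent of the solution, such that $N=\frac12\Lambda\delta^2$ satisfies
\[
\cT N\leq\av P+\epsilon\av{(w^r)^2}.
\]
\end{lem}

\begin{proof}
Here $\cL\delta=0$. By \eqref{div} and the Poincar\'e inequality,
\[
\cT N=-\Lambda\av{|\nabla\delta|^2}\leq-\Lambda\lambda\av{\delta^2}.
\]
Also $|P|=2Br^{-3}|w^r\delta|\leq\epsilon(w^r)^2+\epsilon^{-1}B^2R_1^{-6}\delta^2$. It suffices to take $\Lambda=B^2/(\epsilon\lambda R_1^6)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\eta^2<\mu<1+\eta^2$ and $E(t)=\int(\frac12|w|^2+N)\,dx$. This function is continuous on $[0,\infty)$, and Lemma \ref{Cou} gives
\begin{equation}\label{equiv}
\min\{1,\kappa\}\|w\|^2\leq2E\leq\max\{1,\kappa\}\|w\|^2 .
\end{equation}
We integrate the inequality of Lemma \ref{Cou} in $z$. When $z\in\mathbb R$ this is justified by a cut-off, since $|N|\leq C|w|^2$ and $|v^zN|\leq C|w|^3$ are integrable over bounded time intervals. On adding \eqref{energy}, the terms containing $P$ cancel, and
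\[
E'\leq-(1-\beta)\|\nabla w\|^2\leq-(1-\beta)\lambda\|w\|^2\leq-cE,
\qquad c=\frac{2(1-\beta)\lambda}{\max\{1,\kappa\}} .
\]
With \eqref{equiv} this proves \eqref{decay}. For $\mu=\eta^2$ we argue in the same way from Lemma \ref{line}, with $\epsilon=\lambda/2$.

It remains to bound the supremum from below. Fix the radii and $\mu$, a number $\tau_0>0$, a unit vector $(X_0,Y_0)$, and a nonzero smooth function $\chi(r,z)$ with compact support in $D$, or in one period of $D$. At each point $(r,z)$ solve
\begin{equation}\label{ode}
X_\tau=\frac{2\Omega}{\Omega_1}Y,\qquad Y_\tau=-\frac{2A}{\Omega_1}X,\qquad
(X,Y)|_{\tau=0}=\chi\,(X_0,Y_0),
\end{equation}
where $\Omega=A+B/r^2$. These coefficients do not depend on $\Omega_1$. For large $k$ take $\Omega_1=k^3$, $\tau=\Omega_1t$, and
\[
\bar w=Y\cos kz\,e_\theta-k^{-1}\nabla\times(X\sin kz\,e_\theta)
=(Xe_r+Ye_\theta)\cos kz+O(k^{-1}).
\]
This field is solenoidal and vanishes near the walls. For $\tau\leq\tau_0$ it solves \eqref{w}, with $q=0$, up to an error of size $O(\Omega_1/k+k^2)=O(k^2)$ in $L^2$. Let $w$ be the finite energy disturbance with $w(0)=\bar w(0)$. Since $|\nabla(V+\bar w)|\leq C\Omega_1$, the energy estimate for the difference gives
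\[
\frac d{dt}\|w-\bar w\|\leq C\Omega_1\|w-\bar w\|+Ck^2 .
\]
Thus $\|w-\bar w\|\leq C/k$ at $t=\tau_0/\Omega_1$, and
\[
\lim_{k\to\infty}\frac{\|w(\tau_0/\Omega_1)\|^2}{\|w(0)\|^2}
=\frac{\int(X^2+Y^2)|_{\tau=\tau_0}\,dx}{\int\chi^2\,dx}.
\]
Now let the support of $\chi$ approach the inner wall. It follows that the supremum is at least the largest amplification of $X^2+Y^2$ under the system
\[
X_\tau=2Y,\qquad Y_\tau=-2(A/\Omega_1)X .
\]
If $\mu>\eta^2$, then $A/\Omega_1=1/\kappa$ and the orbits are the ellipses $X^2+\kappa Y^2={\rm const}$, so this amplification is $G$. If $\mu\leq\eta^2$, then $A\leq0$ and the system has unbounded orbits. \qed

\section{Applications to ancient solutions and to the Lamb-Oseen vortex}

We first localize the argument of Section 3.

\medskip
\noindent{\bf Proof of Theorem \ref{Liou}.}
The field $V+We_z$ is a stationary solution. Let $w=v-V-We_z$, and let $q$ be the difference of the two pressures. Then $w$ and $\partial_rq$ are bounded, and $\av{w^z}=0$. The local energy identity, integrated over a cross section, is
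\[
\cT\big(\tfrac12|w|^2\big)+\partial_z\av{qw^z}+\av{|\nabla w|^2}=-\av P-\av{W'w^rw^z}.
\]
Put $\lambda'=\lambda-\frac12\sup|W'|>0$. By the Poincar\'e inequality on the annulus,
\[
\av{|\nabla w|^2+W'w^rw^z}\geq\lambda'\av{(w^r)^2+(w^z)^2}+S,\qquad S\geq\lambda\av{(w^\theta)^2}.
\]
Lemmas \ref{Cou} and \ref{line} use only \eqref{Gam}, $\nabla\cdot b=0$ and the boundary conditions, so they are not affected by $W$. Take $N$ from Lemma \ref{Cou}, or from Lemma \ref{line} with $\epsilon=\lambda'/2$, and set
\[
e=\av{\tfrac12|w|^2+N},\qquad f=\av{v^z(\tfrac12|w|^2+N)+qw^z}.
\]
Then $e$ is bounded and comparable to $\av{|w|^2}$. For some $c>0$ we obtain
\begin{equation}\label{loc}
\partial_te+\partial_zf-\partial_z^2e+ce\leq0
\end{equation}
in distributions. Since $\av{w^z}=0$, we may replace $q$ by $q-q(R_1,z,t)$ in $f$. This difference is bounded, so
\[
|f|\leq C(e+\sqrt e).
\]

For $0<\epsilon<1$ let $\phi_\epsilon(z)=\exp(-\epsilon\sqrt{1+z^2})$. Then $|\phi_\epsilon'|+|\phi_\epsilon''|\leq3\epsilon\phi_\epsilon$ and $\int\phi_\epsilon\,dz\leq2/\epsilon$. As $e$ and $f$ are bounded, we can test \eqref{loc} with $\phi_\epsilon$. By Young's inequality, $E_\epsilon=\int\phi_\epsilon e\,dz$ satisfies
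\[
E_\epsilon'+cE_\epsilon\leq C\epsilon E_\epsilon+C\epsilon\int\phi_\epsilon\sqrt e\,dz
\leq\Big(C\epsilon+\frac c4\Big)E_\epsilon+C\epsilon .
\]
For small $\epsilon$ this gives $E_\epsilon'+\frac c2E_\epsilon\leq C\epsilon$. Since $E_\epsilon$ is bounded on $(-\infty,0]$, integration from $-\infty$ yields $E_\epsilon(t)\leq C\epsilon$, with $C$ independent of $\epsilon$ and $t$. Finally $\phi_\epsilon$ increases to $1$ as $\epsilon\to0$. Hence $e\equiv0$, and so $w\equiv0$. \qed

\medskip
For the Lamb-Oseen vortex, $I$ contains further terms because the background depends on time. The dissipation of the swirl is enough to absorb them.

\begin{lem}\label{cal}
In the setting of Theorem \ref{Oseen}, $I+S\geq0$ for almost every $(z,t)$.
\end{lem}

\begin{proof}
Fix $(z,t)$ with $S<\infty$. Here $\Theta(\gamma,t)$ is proportional to $1/t$, so $\Psi_t=-\Psi/t$. After rescaling $s$ and $\Gamma$ we may assume that $4t=1$ and $\alpha=1$. An integration by parts gives $\av{4\delta_s^2-8g_{ss}\delta}=4\av{\Gamma_s^2-g_s^2}$. Dropping the nonnegative terms which contain $z$-derivatives, we get
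\[
I+S\geq4\av{L[\Gamma]-L[g]},\qquad L[\Gamma]=(1+sa(\Gamma))\Gamma_s^2+\Psi(\Gamma).
\]
The function $\Psi$ is nonincreasing and vanishes on $[1,\infty)$. Therefore truncating $\Gamma$ to $[0,1]$ does not increase $L[\Gamma]$, and we may assume $0\leq\Gamma\leq1$.

For $0<\gamma<1$ put $\sigma=-\ln(1-\gamma)$, which is the inverse function of $g$, and $m=(1-\gamma)\sigma$. Direct computation gives
\begin{equation}\label{alg}
\Theta=\frac\gamma\sigma,\qquad am=\Theta-1+\gamma,\qquad m'=1-\sigma,\qquad (am^2)'=2m-\gamma .
\end{equation}
Both $m$ and $am$ tend to zero at $\gamma=0$ and $\gamma=1$. Expanding the square $(1+sa)(\Gamma_s-m/s)^2\geq0$, we find that almost everywhere
\[
L[\Gamma]\geq2\Big(\frac ms+am\Big)\Gamma_s-\frac{m^2}{s^2}-\frac{am^2}s+\Psi,
\]
where $m$, $a$ and $\Psi$ are evaluated at $\Gamma$. Equality holds for $\Gamma=g$, since $g_s=m(g)/s$. Define
\[
K(s)=2\int_{g(s)}^{\Gamma(s)}\Big(\frac ms+am\Big)d\gamma .
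\]
We subtract the equality for $g$ and use \eqref{alg} to obtain
\begin{align*}
L[\Gamma]-L[g]&\geq K'+\int_g^\Gamma\Big(\frac{2m}{s^2}-\frac{2mm'}{s^2}-\frac{(am^2)'}s-\Theta\Big)d\gamma\\
&=K'+\int_g^\Gamma\Big(\frac\sigma s-1\Big)\Big(\frac{2m}s+\Theta\Big)d\gamma\ \geq\ K' .
\end{align*}
The last step holds because $\sigma(\gamma)-s$ has the sign of $\gamma-g(s)$. As $s\to0$, both $\Gamma$ and $g$ are $O(s)$, and $m\leq\gamma$, so $K\to0$. As $s\to\infty$ we have $|K|\leq C|\delta|\to0$. Integration in $s$ completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Oseen}.}
Since $\Theta$ is nonincreasing in $\gamma$ and takes values in $[0,\alpha/4t]$, \eqref{N} shows that
\begin{equation}\label{Nb}
0\leq N\leq\frac\alpha{4t}|\delta| .
\end{equation}
By the proof of Lemma \ref{Nash}, $\av N$ is bounded on compact time intervals, as is $v^z$. Lemmas \ref{Nash} and \ref{cal} give $\cT N\leq\av P+S$. Testing with the weight $\phi_\epsilon$ used above, we find
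\[
\frac d{dt}\int\phi_\epsilon N\,dx\leq C\epsilon\int\phi_\epsilon N\,dx
+\int\phi_\epsilon\big(P+|\nabla(w^\theta e_\theta)|^2\big)dx .
\]
The last integral is at most $C\|w\|_{H^1}^2$, and $N(t_0)\in L^1$. By Gronwall's inequality, $\int\phi_\epsilon N\,dx$ is bounded independently of $\epsilon$. We integrate in time and let $\epsilon\to0$ to get
\[
\int N(t)\,dx\leq\int N(t_0)\,dx+\int_{t_0}^t\!\int\big(P+|\nabla(w^\theta e_\theta)|^2\big)dx\,d\tau .
\]
Adding \eqref{energy} gives
\[
\frac12\|w(t)\|_{L^2}^2+\int N(t)\,dx+\int_{t_0}^t\|\nabla b\|_{L^2}^2\,d\tau
\leq\frac12\|w(t_0)\|_{L^2}^2+\int N(t_0)\,dx .
\]
The theorem now follows from \eqref{Nb}. \qed

\end{document}
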